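\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\F{{\mathbb F}}

\title{\Large\bfseries On existence of Grassl--R\"otteler quantum MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grassl and R\"otteler \cite{GR} obtained $q$-ary quantum MDS codes of distance
$k+1$ by shortening codes of length $q^2+1$. On the basis of computations over
small fields, they conjectured that almost all lengths above a lower bound arise
in this way. Ball and Vilar \cite{BV} determined the least length that arises.
We prove the conjecture for $k\le 5q/6$: above the least length, only
$O(q^{3/2})$ lengths are missed.

On the other hand, we show that the conjecture is false when $k/q$ is close
to~1. The reason is that a polynomial of degree $o(q^2)$ maps a proportion
$o(1)$ or $1/\ell+o(1)$ of $\F_{q^2}$ into $\F_q$, where $\ell$ is an integer.
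It follows that almost no lengths arise as $k/q\to1$.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power. Given distinct $a_1,\dots,a_n\in\F_{q^2}$, nonzero
$v_1,\dots,v_n\in\F_{q^2}$, and $k\le n$, the vectors
$$(v_1f(a_1),\dots,v_nf(a_n)),\qquad f\in\F_{q^2}[x],\quad \deg f<k,$$
form a {\it generalized Reed--Solomon} (GRS) code of length $n$ and
dimension~$k$. The code is {\it Hermitian self-orthogonal} if
$\sum_i b_ic_i^q=0$ for all codewords $b$ and $c$. In that case it yields a
quantum code with parameters $[[n,n-2k,k+1]]_q$; see \cite{AK}. These parameters
meet the quantum Singleton bound, and one speaks of a {\it quantum MDS code}.

Throughout, $1\le k\le q-1$ and $1\le n\le q^2$. We call the pair $(n,k)$
{\it attainable} if a Hermitian self-orthogonal GRS code of length $n$ and
dimension $k$ exists. Grassl and R\"otteler \cite{GR} applied the shortening
method of Rains \cite{Rains} to certain codes of length $q^2+1$. Those codes are
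extended GRS codes \cite{Ball}, and the lengths $n\le q^2$ produced by shortening
are the attainable ones. Attainability comes down to counting the roots of a
polynomial.

\begin{theorem}[Ball and Vilar \cite{BV}]
The pair $(n,k)$ is attainable if and only if there is a polynomial
$g\in\F_{q^2}[x]$ of degree less than $(q-k)q$ such that $g+g^q$ vanishes at
exactly $q^2-n$ points of $\F_{q^2}$.
\end{theorem}

Ball and Vilar also proved that the least attainable length is
\begin{equation}
n_0=\begin{cases}
2k & \text{if } k\le q/2,\\
(q+1)\bigl(k-(q-1)/2\bigr) & \text{if } k>q/2 \text{ and $q$ is odd},\\
q(k+1-q/2) & \text{if } k>q/2 \text{ and $q$ is even},
\end{cases} \label{least}
\end{equation}
as predicted in \cite{GR}. In all cases $q(k-q/2)\le n_0\le q^2/2$.

Grassl and R\"otteler further conjectured that almost all lengths occur, from a
lower bound onward. We make this informal statement precise by taking the lower
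bound to be $n_0$, and by reading ``almost all'' as a proportion that tends to~1
as $q$ grows. Our first result supplies codes of prescribed length.

\begin{theorem}
Let $q^{3/2}\le n\le q^2$ and $E=\sqrt{8q}+5$. The pair $(n,k)$ is attainable,
and so an $[[n,n-2k,k+1]]_q$ quantum MDS code exists, in each of the following
cases:
\begin{itemize}
\item[(a)] $k\le q/2+n/(2q)-E$;
\item[(b)] $k\le q/\ell+n/q-E$ and $n\le(1-1/\ell)q^2-q$, where $\ell=2$ or $3$.
\end{itemize}
\end{theorem}

For $k\le q/2$, wide ranges of lengths were obtained by Jin, Ling, Luo, and Xing
\cite{JLLX}. For $k>q/2$ there are many constructions; see for instance
\cite{SK}, \cite{JX}, \cite{FF}, and \cite{BV}. Those known to us require $n$ to
have a special form, typically because the $a_i$ fill out cosets of additive or
multiplicative subgroups. At those special lengths they can be better than
Theorem~2, which is aimed at large $q$. However, Theorem~2 places no arithmetic
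condition on $n$ or~$q$. Part (a) gives a quantum MDS code of distance greater
than $q/2+1$ for every length from $6q^{3/2}+12q$ to $q^2$. Part (b) and
(\ref{least}) show that for every $n$ with $q^{3/2}\le n\le q^2/2-q$, the largest
attainable $k$ is $q/2+n/q+O(\sqrt q)$.

In the other direction, the number of roots in Theorem~1 is severely restricted
when $g$ has small degree.

\begin{theorem}
Let $m$ and $t$ be positive integers, and let $G\in\F_{q^2}[x]$ have degree at
most $mq$. Let $z$ be the number of $y\in\F_{q^2}$ with $G(y)\in\F_q$. If
$z\ge 8q^2/t$, then there is an integer $\ell$ with $1\le\ell\le t/4$ and
$$|z-q^2/\ell|\le 5t^2mq.$$
\end{theorem}

Every $\ell$ is needed here, as one sees by taking $G=x^{(q+1)/\ell}$ with
$q\equiv-1\pmod\ell$. Together, Theorems 2 and~3 show that the conjecture holds
for most distances but fails in general.

\begin{theorem}
The following statements hold with absolute implied constants.
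\begin{itemize}
\item[(a)] If $k\le5q/6$, then $(n,k)$ is attainable for all but $O(q^{3/2})$ of
the integers $n$ with $n_0\le n\le q^2$.
\item[(b)] For every $k$, the number of $n$ such that $(n,k)$ is attainable is
$O\bigl(q^2(1-k/q)^{1/4}\bigr)$.
\end{itemize}
\end{theorem}

The interval $[n_0,q^2]$ contains at least $q^2/2$ integers. Hence there is an
absolute constant $\eta>0$ such that most of these lengths are missed whenever
$k\ge(1-\eta)q$. We do not determine where between $5q/6$ and $(1-\eta)q$ the
conjecture begins to fail. Also, part (b) says nothing about quantum MDS codes
that do not come from GRS codes.

The step that controls the length in Theorem~2 resembles Bluher's proof
\cite{Bluher} that the Budaghyan--Carlet APN hexanomials exist. To find a
coefficient $c$ for which a polynomial has no roots in a given set, she considers
for each point $y$ the set $X_y$ of coefficients that make $y$ a root. She then
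shows that these sets overlap too much to cover the field. We use a similar but
simpler argument, in which the sets coincide in pairs, to build a polynomial with
a prescribed number of roots. The proof of Theorem~3 starts from Stepanov's
method of auxiliary polynomials \cite{Stepanov}; compare also \cite{SV}.

\section{Proof of Theorem 1}

We include a proof of Ball and Vilar's criterion because its notation is needed
later. Let $P_k$ be the space of functions $w:\F_{q^2}\to\F_q$ such that
\begin{equation}
\sum_{x\in\F_{q^2}}w(x)\,x^{i+qj}=0\qquad\text{for } 0\le i,j<k, \label{Pdef}
\end{equation}
where $0^0=1$. This is the puncture code of \cite{Rains}. Clearly
$P_k\subset P_{k-1}$ for $k>1$. The {\it weight} of $w$ is the size of its
support.

Given a GRS code, put $w(a_i)=v_i^{q+1}$, and put $w=0$ elsewhere. Testing on
monomials shows that the code is Hermitian self-orthogonal if and only if
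$w\in P_k$. Every nonzero $w\in P_k$ comes from a code in this way. Indeed, the
norm $v\mapsto v^{q+1}$ maps onto $\F_q$, and the equations with $j=0$ force the
weight to exceed~$k$. Thus $(n,k)$ is attainable if and only if $P_k$ has an
element of weight~$n$.

Any function $w:\F_{q^2}\to\F_q$ has a unique expansion
$w(x)=\sum w_{ab}x^{a+qb}$ with $0\le a,b<q$, and $w_{ba}=w_{ab}^q$. The sum in
(\ref{Pdef}) equals $-w_{q-1-i,\,q-1-j}$. Therefore
\begin{equation}
w\in P_k\iff w_{ab}=0\text{ whenever }\min(a,b)\ge q-k. \label{coeffs}
\end{equation}
It follows that $g+g^q\in P_k$ if $\deg g<(q-k)q$. Conversely, let $w\in P_k$,
and choose $\gamma_b\in\F_{q^2}$ with $\gamma_b+\gamma_b^q=w_{bb}$. Then
$w=g+g^q$, where
$$g=\sum_{b<q-k}\Bigl(\gamma_bx^{b+qb}+\sum_{b<a<q}w_{ab}x^{a+qb}\Bigr).$$
This polynomial has degree less than $(q-k)q$, and Theorem~1 follows.

\section{Proof of Theorem 2}

We will find an element of the puncture code whose weight is slightly too large,
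and then multiply it by a function that vanishes at exactly the right number of
points of its support.

By a {\it form of degree $e$} we mean an $\F_q$-valued function on $\F_{q^2}$
that can be written as $\sum_{0\le a,b\le e}h_{ab}x^{a+qb}$. A form of degree $e$
is also a form of any larger degree, and degrees add under multiplication. It is
immediate from (\ref{Pdef}) that
\begin{equation}
w\in P_k,\quad H\text{ a form of degree }e<k\quad\Longrightarrow\quad
wH\in P_{k-e}. \label{mult}
\end{equation}
A {\it line} is an affine $\F_q$-line in $\F_{q^2}$. A {\it circle} is either a
line or a set $\{x:x^{q+1}=\rho\}$ with $\rho\in\F_q^\times$. Every circle is the
zero set of a form of degree~1. A line $\{a+\lambda b:\lambda\in\F_q\}$ meets a
circle of the second kind in at most two points, because $(a+\lambda b)^{q+1}$ is
a quadratic polynomial in $\lambda$.

\begin{lemma}
Let $T$ be a subset of a circle $C$, with $|T|\le2e$. Then there is a form of
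degree $e$ whose zeros on $C$ are exactly the points of $T$.
\end{lemma}

\begin{proof}
By taking products, it suffices to treat $e=1$. For $T=\emptyset$ use the
constant~1, and for $T=\{a\}$ use $(x-a)^{q+1}$. Now let $T=\{a,b\}$. If $C$ is
not a line, use the form that defines the line through $a$ and $b$. If $C$ is a
line, put $v=(x-a)/(b-a)$ and choose $\gamma$ with $\gamma+\gamma^q=1$. On $C$ we
have $v\in\F_q$, so the form $v^{q+1}-\gamma v-(\gamma v)^q$ equals $v^2-v$
there. This vanishes exactly at $a$ and~$b$.
\end{proof}

For the rest of this section, let $e=\lceil\sqrt{q/2}\,\rceil$. Then $2e^2\ge q$
and $4e-2<E-3$.

\begin{lemma}
Let $w\in P_{k'}$ have support $S$, where $k'>4e-2$. Suppose that
$C_1,\dots,C_e$ are circles, that each contains at least $2e$ points of $S$, and
that no point of $S$ lies on two of them. Then for every integer $r$ with
$0\le r\le q$, there is an element of $P_{k'-4e+2}$ of weight $|S|-r$.
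\end{lemma}

\begin{proof}
Since $2e^2\ge r$, we can choose sets $T_i\subset S\cap C_i$ of size at most $2e$
whose union $T$ has size~$r$. Let $H_i$ be a form of degree~1 with zero set
$C_i$. Let $p_i$ be a form of degree $e$ whose zeros on $C_i$ are the points of
$T_i$. Put
$$A=\sum_{i=1}^e p_i\prod_{j\ne i}H_j,\qquad B=\prod_{j=1}^eH_j,$$
and for $c\in\F_q$ let
$$F(c,x)=A(x)^2+A(x)B(x)+cB(x)^2.$$
This is a form of degree $4e-2$. By (\ref{mult}), it suffices to find $c$ such
that the zeros of $F(c,x)$ in $S$ are exactly the points of~$T$.

If $y\in S\cap C_i$, then $F(c,y)=p_i(y)^2\prod_{j\ne i}H_j(y)^2$. Whatever $c$
is, this vanishes if and only if $y\in T_i$.

For each remaining point $y\in S$, let $X_y=\{c\in\F_q:F(c,y)=0\}$. We need a
value $c$ outside all of these sets. Since $B(y)\ne0$, we have
$$X_y=\{-u^2-u\},\qquad\text{where } u=A(y)/B(y)\in\F_q.$$
There may be nearly $q^2$ points $y$. Grouping them according to $u$ leaves at
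most $q$ sets, which could still be enough to cover $\F_q$. But the values $u$
and $-1-u$ give the same set. In particular $u=0$ and $u=-1$ do so. Hence
$|\bigcup X_y|\le q-1$, and a suitable $c$ exists.
\end{proof}

The next lemma provides the starting elements for part (b). For $\ell=2$ they are
of the kind used in \cite{BV} to attain (\ref{least}). Supports built from
multiplicative cosets are familiar from \cite{JX} and \cite{FF}.

\begin{lemma}
Let $\ell=2$ or $3$. There exist $w_0\in P_{q-1}$, with support $S_0$ of size at
least $(1-1/\ell)q^2-q$, and circles $C_1,\dots,C_M$ with
$M\le(1-1/\ell)(q+1)$, having the following properties. Each point of $S_0$ lies
on exactly one of the circles, and each circle contains at least $q-1$ points
of~$S_0$.
\end{lemma}

\begin{proof}
We take $w_0=g+g^q$ with $\deg g<q$. One of the following three cases applies.

If $\ell$ divides $q$, let $g=x+x^\ell+x^{\ell^2}+\dots+x^{q/\ell}$. Then
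$w_0(x)$ is the trace of $x+x^q$ from $\F_q$ to $\F_\ell$. So $S_0$ is a union of
$(1-1/\ell)q$ parallel lines.

If $\ell$ divides $q+1$, let $g=\theta x^{(q+1)/\ell}$, where
$\theta^q=-\theta\ne0$. Then
$$w_0(x)=\theta x^{(q+1)/\ell}\bigl(1-x^{(q^2-1)/\ell}\bigr),$$
so $S_0$ consists of the elements that are not $\ell$-th powers. Every element of
$\F_q^\times$ is an $\ell$-th power in $\F_{q^2}$. Hence $S_0$ is a union of
$(1-1/\ell)(q+1)$ lines through~0, with 0 removed.

Finally, if $\ell=3$ divides $q-1$, let $s=(q-1)/3$ and $g=x^{q-s}-x^{s+1}$.
Using $x^{q^2}=x$, we find
$$w_0(x)=\bigl(x^{q-s}+x^{q(q-s)}\bigr)\bigl(1-x^{s(q+1)}\bigr).$$
For $x\ne0$, the first factor vanishes when $(x^{q-1})^{q-s}=-1$. Since
$3(q-s)=2q+1$ is prime to $q+1$, this condition determines $x^{q-1}$. So the
zeros of the first factor form one line through~0. The second factor vanishes on
the $s$ circles $x^{q+1}=\rho$ with $\rho^s=1$. Thus $S_0$ is the union of the
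other $2(q-1)/3$ circles, with the points of one line removed. Each circle loses
at most two points, and $|S_0|\ge\frac23(q^2-1)-(q-1)$.
\end{proof}

We can now prove Theorem~2. In both parts $1\le k\le q-E$, so $q>16$ and
$2e\le q-1$. We will construct $w\in P_{k'}$ with $k'\ge k+E-3$ and with weight
between $n$ and $n+q$. Its support will be partitioned by $j$ circles, each
containing at least $q-1$ of its points. Since a circle has at most $q+1$ points,
we will have $j\ge n/(q+1)\ge\sqrt{q/2}$, and so $j\ge e$. Lemma~2 then gives an
element of weight $n$ in $P_{k'-4e+2}\subset P_k$.

For (a), let $j=\lceil n/q\rceil$. Choose $D\subset\F_q$ of size $q-j$, and put
$$w(x)=\prod_{\rho\in D}(x+x^q-\rho).$$
(Reed--Muller words of this kind were used for shortening in \cite{SK}.) The
support is a union of $j$ parallel lines, so the weight is $jq$. Every monomial
$x^{a+qb}$ of $w$ has $a+b\le q-j$. By (\ref{coeffs}), $w\in P_{k'}$ for
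$$k'=\lceil(q+j)/2\rceil-1\ge q/2+n/(2q)-1\ge k+E-1.$$

For (b), take $w_0$ and $C_1,\dots,C_M$ from Lemma~3. Let $j$ be least such that
$C_1\cup\dots\cup C_j$ contains at least $n$ points of $S_0$. It then contains at
most $n+q$ of them. Let $w$ be the product of $w_0$ and the forms of degree~1
that define $C_{j+1},\dots,C_M$. Its support is $S_0\cap(C_1\cup\dots\cup C_j)$.
By (\ref{mult}), $w\in P_{k'}$ for
$$k'=q-1-M+j\ge\frac{q+1}{\ell}-2+\frac n{q+1}
\ge\frac q\ell+\frac nq-3\ge k+E-3.$$
This proves Theorem~2.

\section{Proof of Theorem 3}

Let $Z=\{y\in\F_{q^2}:G(y)\in\F_q\}$ and $h=tm$. Since $8q^2/t\le z\le q^2$, we
have $t\ge8$. If $10th>q$, then $5t^2mq>q^2/2$, and the theorem holds with
$\ell=2$. So we assume that
$$10th\le q.$$

Let $\bar G$ be obtained by raising the coefficients of $G$ to the $q$-th power.
Define ring homomorphisms $\alpha,\beta:\F_{q^2}[X,Y,T]\to\F_{q^2}[x]$ by
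$$\alpha\Phi=\Phi(x,x^q,G(x)),\qquad\beta\Phi=\Phi(x^q,x,\bar G(x)).$$
For $y\in\F_{q^2}$ we have
\begin{equation}
(\alpha\Phi)(y)=\Phi(y,y^q,G(y)),\qquad
(\beta\Phi)(y^q)=\Phi(y,y^q,G(y)^q). \label{values}
\end{equation}
These values agree when $y\in Z$. Consequently, if one of $\alpha\Phi$ and
$\beta\Phi$ is zero, then the other is zero or has degree at least~$z$. Note also
that $\alpha N\ne0$ for every nonzero $N\in\F_{q^2}[X,Y]$ with $\deg_XN<q$.

Let $V(a,b,c)$ denote the space of polynomials with $\deg_X<a$, $\deg_Y<b$, and
$\deg_T<c$. It has dimension $abc$. If $a,b\le2q$ and $\Phi\in V(a,b,t)$, then
$\deg\alpha\Phi\le(a-1)+(b-1)q+(t-1)mq$, and similarly for $\beta$ with $a$ and
$b$ exchanged. Hence
\begin{equation}
\deg\alpha\Phi<q(b+h),\qquad\deg\beta\Phi<q(a+h). \label{degrees}
\end{equation}

We begin by showing that $G$ satisfies an algebraic relation of low degree.

\begin{lemma}
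There is an irreducible polynomial $R\in\F_{q^2}[X,Y,T]$ such that
$\alpha R=\beta R=0$, $\deg_XR<h$, $\deg_YR\le2q/t$, and $1\le\deg_TR<t$.
\end{lemma}

\begin{proof}
Let $b_0=\lfloor2q/t\rfloor+1$. The space $V(h,b_0,t)$ has dimension greater than
$2qh$, and $\beta$ maps it to polynomials of degree less than $2qh$. So it
contains some $\Phi\ne0$ with $\beta\Phi=0$. By (\ref{degrees}),
$\deg\alpha\Phi<q(2q/t+2h)<z$, and therefore $\alpha\Phi=0$. Let $R$ be an
irreducible factor of $\Phi$ with $\alpha R=0$. Then $R\in V(h,b_0,t)$, so
$\deg\beta R<2qh<z$ and $\beta R=0$. Finally, $R$ must involve $T$, because
$\alpha R=0$ and $\deg_XR<q$.
\end{proof}

Fix such an $R$, and let $\ell=\deg_TR$. We will show that this $\ell$ satisfies
the theorem. Put $f=\lfloor q/\ell\rfloor$, so that $f\ge10h$, and define
$$U=V(f-h,\,f-h,\,\ell),\qquad V=V(f-h,\,f+8h,\,\ell),$$
$$W=\{\Phi\in V:\beta\Phi=0\}.$$
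We have $\ell(f-h)\ge q-2\ell h$. Since $f-h\le q/\ell$ and $f+8h\le2q/\ell$, it
follows that $\dim U\ge q(f-3h)$ and $\dim V\ge q(f+4h)$. By (\ref{degrees}),
$\beta$ maps $V$ to polynomials of degree less than $qf$. Thus
\begin{equation}
\dim U\ge q(f-3h),\qquad\dim W\ge4qh. \label{dims}
\end{equation}

For nonzero $\Phi\in V$, form the Sylvester matrix whose rows are the coefficient
vectors of
$$R,\ TR,\ \dots,\ T^{\ell-2}R,\qquad\Phi,\ T\Phi,\ \dots,\ T^{\ell-1}\Phi$$
with respect to $1,T,\dots,T^{2\ell-2}$. Its determinant
$N_\Phi\in\F_{q^2}[X,Y]$ lies in the ideal $(R,\Phi)$. It is nonzero, because $R$
is irreducible over $\F_{q^2}(X,Y)$ and $\deg_T\Phi<\ell$. Moreover
$\deg_XN_\Phi<\ell(f-h)+\ell h\le q$. Since $\alpha R=0$, we conclude that
\begin{equation}
\alpha\Phi\text{ divides }\alpha N_\Phi,\quad\text{and}\quad
\alpha N_\Phi\ne0. \label{divides}
\end{equation}
In particular, $\alpha$ is injective on $V$.

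\begin{lemma}
We have $z<q^2/\ell+9qh$, $\ell\le t/4$, and $\deg_YR<h$.
\end{lemma}

\begin{proof}
By (\ref{dims}) there is a nonzero $\Phi\in W$. Then $\beta\Phi=0$ and
$\alpha\Phi\ne0$, so $z\le\deg\alpha\Phi<q(f+9h)$. This is the first assertion.
It gives $8q^2/t\le z<2q^2/\ell$, and the second follows.

Let $R^*$ be obtained from $R$ by raising the coefficients to the $q$-th power
and exchanging $X$ and $Y$. The coefficients of $\alpha R^*$ are the $q$-th powers
of those of $\beta R$, so $\alpha R^*=0$. Hence $\alpha$ annihilates the resultant
of $R$ and $R^*$ with respect to $T$. This resultant has $X$-degree at most
$$\ell(h+2q/t)\le th/4+q/2<q,$$
so it is zero. As $R$ and $R^*$ are irreducible, they differ by a constant
factor. Therefore $\deg_YR=\deg_XR^*=\deg_XR<h$.
\end{proof}

It remains to bound $z$ from below. We will find $\Phi\in W$ for which
$\alpha\Phi$ has large degree, and then show that nearly all of its roots lie
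in~$Z$.

Let $\Phi\in W$ be nonzero. Since $\beta R=\beta\Phi=0$, we have
$N_\Phi(x^q,x)=0$, so $X-Y^q$ divides $N_\Phi$. By Lemma~5,
\begin{equation}
q\le\deg_YN_\Phi<\ell(\deg_Y\Phi+h). \label{Ydeg}
\end{equation}
Hence $\deg_Y\Phi>f-h$, which shows that $U\cap W=0$. By (\ref{dims}) and the
injectivity of $\alpha$, the space $\alpha(U+W)$ has dimension greater than $qf$.
By (\ref{degrees}), every element of $\alpha(U)$ has degree less than $qf$. So
there exists $\Phi\in W$ with
$$\deg\alpha\Phi\ge qf.$$
Fix this $\Phi$, and write $N_\Phi=(X-Y^q)Q$. Then $\deg_XQ<q$, and (\ref{Ydeg})
gives $\deg_YQ<\ell(f+9h)-q\le9\ell h$. So $\alpha Q$ is a nonzero polynomial of
degree less than $9\ell qh$. By (\ref{divides}),
\begin{equation}
\alpha\Phi\text{ divides }(x-x^{q^2})\,\alpha Q. \label{split}
\end{equation}

Suppose first that $\ell\ge2$. We claim that every root
$y\in\F_{q^2}\setminus Z$ of $\alpha\Phi$ is a root of $\alpha Q$. Indeed, by
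(\ref{values}), the distinct elements $\tau=G(y)$ and $\tau=G(y)^q$ are both
common roots of $R(y,y^q,T)$ and $\Phi(y,y^q,T)$. So at the point $(y,y^q)$, the
Sylvester matrix annihilates two independent column vectors
$(1,\tau,\dots,\tau^{2\ell-2})$. All its minors of order $2\ell-2$ therefore
vanish at that point, and hence so does $\partial N_\Phi/\partial X$. But
$X-Y^q$ vanishes at $(y,y^q)$, so the value of this derivative is
$Q(y,y^q)=(\alpha Q)(y)$. This proves the claim.

By the claim, $\alpha\Phi$ has at most $z+\deg\alpha Q$ distinct roots in
$\F_{q^2}$. Now (\ref{split}) gives
$$qf\le\deg\alpha\Phi\le z+2\deg\alpha Q<z+18\ell qh,$$
and therefore
\begin{equation}
z>q^2/\ell-19\ell qh. \label{lower}
\end{equation}

If $\ell=1$, write $R=R_1T+R_0$. For $y\in\F_{q^2}\setminus Z$, the polynomial
$R(y,y^q,T)$ has the two distinct roots $G(y)$ and $G(y)^q$, so
$(\alpha R_1)(y)=0$. By Lemmas 4 and~5, $\alpha R_1$ is nonzero of degree less
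than $qh$. Thus $z>q^2-qh$, and (\ref{lower}) holds in this case too.

Since $\ell\le t/4$ and $t\ge8$, both $9qh$ and $19\ell qh$ are at most $5t^2mq$.
Theorem~3 now follows from Lemma~5 and (\ref{lower}).

\section{Proof of Theorem 4}

For (a), let $k\le5q/6$ and $q^{3/2}\le n\le q^2$. Recall that
$n_0\ge q(k-q/2)$. By Theorem~2, the pair $(n,k)$ is attainable in each of the
following ranges:
\begin{itemize}
\item $n_0+Eq\le n\le q^2/2-q$, by part (b) with $\ell=2$;
\item $q^2/2+Eq\le n\le2q^2/3-q$, by part (b) with $\ell=3$;
\item $2q^2/3+2Eq\le n\le q^2$, by part (a).
\end{itemize}
Since $E=O(\sqrt q)$, only $O(q^{3/2})$ integers of $[n_0,q^2]$ are left out.

For (b), put $m=q-k$ and $t=\lceil(q/m)^{1/4}\rceil$. Suppose $(n,k)$ is
attainable, and take $g$ as in Theorem~1. Let $G=\theta g$, where
$\theta^q=-\theta\ne0$. Then $G-G^q=\theta(g+g^q)$, so $G$ maps exactly
$z=q^2-n$ points of $\F_{q^2}$ into $\F_q$. By Theorem~3, either $z<8q^2/t$, or
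$z$ lies within $5t^2mq$ of one of the numbers $q^2/\ell$ with $1\le\ell\le t/4$.
The number of possible values of $n$ is therefore at most
$$\frac{8q^2}t+1+\frac t4\,(10t^2mq+1)=O\bigl(q^2(m/q)^{1/4}\bigr).$$
Since $m/q=1-k/q$, this proves Theorem~4.

\end{document}
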